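\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\begin{document}

\title{\textbf{Reductions of the four-dimensional eighth-order wave equation of Kac and Wakimoto}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reductions of the Kac--Wakimoto equation associated with ${\mathfrak e}_6^{(1)}$ by differential constraints of arbitrary order. Using the first and second variations of the constraints, we prove that no four-dimensional reduction exists, which disproves a conjecture of Sakovich. We also prove that every three-dimensional reduction either comes from Lie point symmetries or imposes an ordinary differential equation on its solutions. Consequently, a reduction containing the multi-soliton solutions is at most two-dimensional.
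\end{abstract}

\section{Introduction}

Integrable wave equations with four independent variables are scarce, and multi-soliton solutions are often taken as evidence that one has been found. This evidence can mislead, because the solitons may satisfy further differential equations and belong to an integrable subsystem of a non-integrable equation \cite{S2}. Such a subsystem would be of great interest if it were itself four-dimensional. It is therefore important to know how large the subsystems of a given equation can be.

This paper treats that question for the equation which Kac and Wakimoto \cite{KW} associated with the affine Lie algebra ${\mathfrak e}_6^{(1)}$,
\begin{equation}
\left( D_x^8 - 280 \sqrt{6} D_x^3 D_y + 210 D_z^2 - 240 \sqrt{2} D_x D_t \right) \tau \cdot \tau = 0 , \label{hir}
\end{equation}
where $D_x,\dots,D_t$ are Hirota's operators. Dodd \cite{D} studied its solitons. Sakovich \cite{S} showed that it fails the Painlev\'e test. He observed that the offending compatibility condition fixes only one of eight arbitrary functions of three variables, and conjectured that \eqref{hir} has an integrable four-dimensional reduction of lower order, responsible for its solitons. Later, Pekcan \cite{P} showed that Hirota's three-soliton condition fails, and Singh \cite{Si} studied the point symmetries. These works leave the conjecture open.

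We show that the conjectured reduction does not exist, integrable or not. We then go one dimension lower and determine the structure of the three-dimensional reductions. The method of differential constraints usually starts from an ansatz of fixed order (see \cite{Kr}), whereas we restrict neither the order nor the form of the constraints. Our first step is a dimension count of the kind used for linear equations, such as the heat equation, in \cite{CS}. The main step adapts to constraints the idea of Zakharov and Schulman \cite{ZS} that resonant wave interactions lead to restrictive functional equations.

\section{The analysis of reductions}

Putting $u=2\tau_x/\tau$ and rescaling $y,z,t$, we obtain from \eqref{hir} the equation
\begin{gather}
\bigl( u_{7x}+28u_xu_{5x}+35u_{3x}^2+210u_x^2u_{3x}+105u_x^4 \notag \\
\qquad +u_{xxy}+3u_xu_y-u_t \bigr)_x+u_{zz}=0 . \label{kw}
\end{gather}
It has the point symmetries with characteristics
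\begin{gather}
\Psi=c_0(u+xu_x+5yu_y+4zu_z+7tu_t)+c_1u_t+c_2u_y+f_1u_z \notag \\
\qquad +\left(\tfrac12zf_1'+f_2\right)u_x+\tfrac13y\left(\tfrac12zf_1''+f_2'\right)+zf_3+f_4 , \label{sym}
\end{gather}
where the $c_i$ are constants and the $f_i$ are functions of $t$. The first term is the evident scaling, and the others are those of \cite{Si}.

A \emph{reduction} $\mathcal R$ is an analytic system which implies \eqref{kw} and includes all its own compatibility conditions. Precisely, for each large $n$ it is given by a connected complex submanifold $\mathcal R_n$ of the space of $n$-jets, on which \eqref{kw} holds and $x,y,z,t$ are independent. The projections $\mathcal R_{n+1}\to\mathcal R_n$ are surjective submersions, and the total derivatives of the local equations of $\mathcal R_n$ vanish on $\mathcal R_{n+1}$. Every irreducible component of a polynomial system has this form near its generic points \cite{Ko}.

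The reduction is \emph{proper} if some $\mathcal R_n$ is not open in the prolonged equation \eqref{kw}. The dimension of $\mathcal R_n$ grows like $n^d$, where $d$ is the number of variables on which the arbitrary functions in the general solution depend. We call $\mathcal R$ $(d+1)$-dimensional. Thus \eqref{kw} has $d=3$, and so has the reduction conjectured in \cite{S}. A solution of $\mathcal R$ is generic if its jet lies outside a certain proper analytic subset of some $\mathcal R_n$.

\begin{theorem}
Every proper reduction of \eqref{kw} has $d\le2$.
\end{theorem}

\begin{theorem}
For a reduction with $d=2$, at least one of the following holds.

\emph{(a)} Near its generic points, $\mathcal R$ implies an ordinary differential equation $u_{nx}=F(x,y,z,t,u,u_x,\dots,u_{(n-1)x})$.

\emph{(b)} Every generic solution of $\mathcal R$ locally satisfies $\Psi=0$ for some symmetry \eqref{sym} with $(c_0,c_1,c_2,f_1)\ne0$. The symmetry may depend on the solution.
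\end{theorem}

\subsection{The first variation}

Let $K$ be an algebraic closure of the field of meromorphic functions on the manifolds $\mathcal R_n$. Total derivatives act on $K$ and are denoted by subscripts. Put $\mathcal D=K[\partial_x,\partial_y,\partial_z,\partial_t]$, and let $\delta$ be the differential on $\mathcal R_n$ at fixed $x,y,z,t$. The variations $\delta u,\delta u_x,\dots$ span a $\mathcal D$-module $M=\mathcal D/I$ generated by $v=\delta u$. The left ideal $I$ consists of the linearized constraints. It contains the linearization of \eqref{kw},
\begin{gather}
L=\partial_x^8+\partial_x^3\partial_y+\partial_z^2-\partial_x\partial_t+L' , \notag \\
L'=\partial_x\circ\bigl[28u_x\partial_x^5+(70u_{3x}+210u_x^2)\partial_x^3 \notag \\
\qquad +(28u_{5x}+420u_xu_{3x}+420u_x^3+3u_y)\partial_x+3u_x\partial_y\bigr] . \label{lin}
\end{gather}

Fix a rational $p\ge4$ and give $\partial_x,\partial_y,\partial_z,\partial_t$ the weights $1,2p-3,p,2p-1$. From now on, order, degree and homogeneity refer to these weights. Symbols of operators are homogeneous polynomials over $K$ in $k=(\xi,\eta,\zeta,\theta)$, and $\ord[A,B]\le\ord A+\ord B-1$. The symbol of $L$ is
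\begin{equation}
P=e\xi^8+\xi^3\eta+\zeta^2-\xi\theta ,
\end{equation}
where $e=1$ for $p=4$ and $e=0$ for $p>4$.

With the quotient filtration, $\gr M=K[k]/J$, where $J$ is generated by the symbols of the elements of $I$. Let $\Sigma\subset\{P=0\}$ be the zero set of $J$. The number $\dim\mathcal R_n-4$ is the dimension of the span of the at most $n$-fold derivatives of $v$. Its growth exponent is unchanged if derivatives are counted with positive weights, so $d=\dim\Sigma$.

If $I=\mathcal DL$, then each $\mathcal R_n$ has the dimension of the prolonged equation, and $\mathcal R$ is not proper. Otherwise, take $A\in I\setminus\mathcal DL$ of least order. Its symbol is not divisible by $P$, since otherwise we could lower the order by subtracting a multiple of $L$. But $P$ is irreducible, being linear in $\theta$ with coprime coefficients. Hence $\dim\Sigma\le2$, which proves Theorem~1. Until Section~\ref{sol} we assume $d=2$.

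\subsection{The second variation}

An element of $I$ is locally a combination $\sum a_i\,\delta F_i$, where $F_i=0$ are equations of some $\mathcal R_n$. Assign to it $\sum a_i\,\delta^2F_i\in M\otimes_KM$, where $\delta^2F$ is the Hessian of $F$ in the jet variables $u,u_x,\dots$. This is the second fundamental form of the fibres of $\mathcal R_n$, so it does not depend on the choices made. It commutes with total derivatives, which act on tensor products by the Leibniz rule. We obtain a $\mathcal D$-linear map $\phi:I\to M\otimes_KM$ with $\phi(L)=Q$, where
\begin{gather}
Q=Q(v,v)=\partial_x\bigl[28(v_x\otimes v_{5x}+v_{5x}\otimes v_x)+70v_{3x}\otimes v_{3x} \notag \\
\qquad +3(v_x\otimes v_y+v_y\otimes v_x)\bigr]+Q' . \label{Q}
\end{gather}
Here $Q'$ contains only $x$-derivatives of $v$ and has order at most $5$. We write $q(k_1,k_2)$ for the symbol of $Q$, of degree $2p-1$. We put $k_3=k_1+k_2$, and $f_i=f(k_i)$ for any function $f$ of $k$.

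We use algebraic microlocalization in the following form \cite{AVV}. Let $\mathcal M$ be a $\mathcal D$-module with a separated filtration, and let $T$ be a multiplicative set of nonzero homogeneous polynomials. Then there is a filtered homomorphism $\mathcal M\to\mathcal M_T$, where $\mathcal M_T$ has a separated filtration, which induces the natural map $\gr\mathcal M\to T^{-1}\gr\mathcal M=\gr\mathcal M_T$. Operators with symbols in $T$ are invertible on $\mathcal M_T$.

Let $\Sigma_1,\Sigma_2$ be irreducible components of $\Sigma$, possibly equal, such that $P_3\not\equiv0$ on $\Sigma_1\times\Sigma_2$. Let $M_i$ be the microlocalization of $M$ at all homogeneous polynomials not vanishing identically on $\Sigma_i$, and put $N=M_1\otimes_KM_2$. An operator with symbol $f$ acts on $\gr N=\gr M_1\otimes_K\gr M_2$ as multiplication by $f_3$. This ring is a successive extension of copies of a localized coordinate ring of the irreducible variety $\Sigma_1\times\Sigma_2$, so $P_3$ is not a zero divisor in it. Hence $N$ embeds, with orders preserved, in its microlocalization at the powers of $P$. There we define $w=L^{-1}Q$, which has order at most $-1$ and symbol $q/P_3$. We claim that
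\begin{equation}
Aw=\phi(A)\in N \qquad \text{for all } A\in I . \label{key}
\end{equation}

Indeed, $\psi(A)=\phi(A)-Aw$ is $\mathcal D$-linear and $\psi(L)=0$, so $L\psi(A)=\psi([L,A])$. Suppose that $\psi\ne0$. Then $\ord\psi(A)-\ord A$ attains a maximum $\nu$ on $I$, namely on one of finitely many operators whose symbols generate $J$. For this operator, $L\psi(A)$ has order $\ord A+2p+\nu$, while $\psi([L,A])$ has order at most $\ord A+2p-1+\nu$. This contradiction proves \eqref{key}.

Taking symbols in \eqref{key}, we find
\begin{equation}
f_3\,q\in P_3\gr N \qquad \text{for all } f\in J . \label{res}
\end{equation}
Call an irreducible component of the resonance set $\{P_3=0\}\subset\Sigma_1\times\Sigma_2$ \emph{active} if it projects densely to both factors and $q$ does not vanish identically on it. By \eqref{res}, \emph{we have $k_1+k_2\in\Sigma$ on every active component}.

\subsection{The leading terms of the constraints} \label{lead}

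The part of $\{P=0\}$ with $\xi=0$ is the plane $\Pi=\{\xi=\zeta=0\}$. For $\kappa=\eta,\zeta,\theta$, let $\Sigma_\kappa$ be the closure of $\{P=\kappa=0,\ \xi\ne0\}$. We prove that, \emph{for every $p$, either $\Sigma=\Pi$ or some $\Sigma_\kappa$ is a component of $\Sigma$}. Each geometric argument involves finitely many elements of $K$, so we may embed them in $\mathbb C$ and speak of limits.

Suppose first that $\Pi$ is the only two-dimensional component, and that $\Sigma$ has another component $\Sigma_1$, a curve. On $\Sigma_1\times\Pi$ we have $P_3=\xi_1(\xi_1^2\eta_2-\theta_2)$ and $q=3\xi_1^2\eta_2$. The component $\theta_2=\xi_1^2\eta_2$ is active, and its sums $k_1+k_2$ fill a surface outside $\Pi$. This is a contradiction.

It remains to consider a two-dimensional component $\Sigma_1=\Sigma_2\ne\Pi$. If $e=0$, we may assume that it is not $\Sigma_\eta$. Write
\begin{equation}
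k=\xi\,\bigl(1,\ Y,\ Z,\ e\xi^6+\xi^2Y+Z^2\bigr) ,
\end{equation}
and let $\Gamma$ be the closure of $\Sigma_1\setminus\Pi$ in the space of $(\xi,Y,Z)$. It is a homogeneous surface for the weights $1,2p-4,p-1$. Direct expansion gives $P_3=\xi_1\xi_2R$ and $q=\xi_1\xi_2\xi_3H$, where
\begin{gather}
R=7e\xi_3^2(\xi_1^2+\xi_1\xi_2+\xi_2^2)^2+\xi_3\bigl[(2\xi_1+\xi_2)Y_1+(\xi_1+2\xi_2)Y_2\bigr] \notag \\
\qquad -(Z_1-Z_2)^2 , \\
H=e(28\xi_1^4+70\xi_1^2\xi_2^2+28\xi_2^4)+3(Y_1+Y_2) .
\end{gather}

The set $C=\Gamma\cap\{\xi=0\}$ is a nonempty homogeneous curve. Each of its components is either a coordinate axis or has an injective parametrization
\begin{equation}
(Y,Z)=(Y_0\rho^{n_1},Z_0\rho^{n_2}), \qquad Y_0Z_0\ne0, \qquad 2\le n_2<n_1<2n_2 , \label{mon}
\end{equation}
because $n_1/n_2=(2p-4)/(p-1)$ lies strictly between $1$ and $2$. At $\xi_2=0$, the polynomial $R$ becomes
\begin{equation}
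R_0=7e\xi_1^6+\xi_1^2(2Y_1+Y_2)-(Z_1-Z_2)^2 .
\end{equation}
For $\xi_1\ne0$, it is a nonconstant function of $(Y_2,Z_2)$ on every component of $C$. In particular, $R(k_1,\cdot)\not\equiv0$ on $\Gamma$. Hence every component $W$ of $\{R=0\}\subset\Gamma\times\Gamma$ on which $\xi_1\xi_2\xi_3\not\equiv0$ projects densely to the first factor, and by symmetry to the second.

\emph{Every such $W$ is active.} Suppose, on the contrary, that $H=0$ on $W$. Eliminating $Y_2$ from $R=0$, we get
\begin{equation}
(Z_1-Z_2)^2=(\xi_1^2-\xi_2^2)\left[Y_1+\tfrac e3\,(35\xi_2^4+35\xi_1^2\xi_2^2-7\xi_1^4)\right] . \label{cur}
\end{equation}
For generic $k_1$, the surface $\Gamma$ contains a component of the curve defined by $H=0$ and \eqref{cur}. If $e=0$, scale $k_1$ so that $Y_1=-1$. Then the curve $\Gamma\cap\{Y=1\}$ contains infinitely many irreducible conics $(Z-Z_1)^2=\xi^2-\xi_1^2$, which is impossible.

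If $e=1$, scale $k_1$ so that $\xi_1=1$. The curve $\Gamma\cap\{\xi=1\}$ contains the points $(Y,Z)=(Y_2/\xi_2^4,Z_2/\xi_2^3)$. As $\xi_2\to\infty$, they form the branch
\begin{equation*}
Y=-\tfrac{28}3-\tfrac{70}3\sigma^2 , \qquad Z=c+Z_1\sigma^3+\tfrac c{70}(3Y_1-42)\sigma^4+O(\sigma^5) ,
\end{equation*}
where $c^2=-35/3$ and $\sigma=\xi_2^{-1}+O(\xi_2^{-3})$. A fixed curve has finitely many branches with $Y\to-28/3$. So $(Y_1,Z_1)$ can take only finitely many values, which is again impossible.

Now fix a generic $k_1$ and a zero $(Y_2,Z_2)\in C$ of $R_0$. The equation $R=0$ defines a branch on $\Gamma$ through this point, not contained in $\xi_2=0$. We call it a \emph{long-wave branch}. Since $W$ projects densely to both factors, for generic $k_1$ this branch is not contained in any curve on $\Gamma$ prescribed in advance. Along it, $k_2\to0$ and $k_1+k_2\in\Sigma$. Near $k_1$, the set $\Sigma$ coincides with the smooth surface $\Sigma_1$. Therefore
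\begin{equation}
V=\lim k_2/\xi_2=(1,Y_2,Z_2,Z_2^2) \quad \text{is tangent to } \Sigma_1 \text{ at } k_1 . \label{tan}
\end{equation}
All the points $(Y_2,Z_2)$ so obtained lie on one straight line and on the parabola $R_0=0$, so there are at most two of them. We apply this to the three kinds of components of $C$.

On a component \eqref{mon}, $R_0$ is a polynomial in $\rho$ with a fixed leading term and no linear term. Its coefficients determine $k_1$ up to finitely many choices, so these polynomials form a two-dimensional family. But the polynomials with this leading term, no linear term and at most two distinct roots form a family of dimension at most one. Hence $C$ has no component \eqref{mon}.

On the axis $Y=0$, the zeros are $Z_2=Z_1\pm(7e\xi_1^6+2\xi_1^2Y_1)^{1/2}$. If they are distinct, then \eqref{tan} gives $\mathrm d\eta=0$ on $\Sigma_1$, so $\eta=0$ by homogeneity. If they coincide identically, then $\eta=-\frac72e\xi^5$ on $\Sigma_1$, and \eqref{tan} forces $e=0$. Either way, $\Sigma_1=\Sigma_\eta$.

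On the axis $Z=0$, we have $V=(1,Y_2,0,0)$. Hence $(\zeta,\theta)$ maps $\Sigma_1$ densely into an irreducible homogeneous curve $\ell$; the image is not a point, because $P=\zeta=\theta=0$ defines only curves. Along a long-wave branch, both $(\zeta_2,\theta_2)\ne0$ and $(\zeta_1+\zeta_2,\theta_1+\theta_2)$ lie on $\ell$. So the tangent to $\ell$ at a generic point is parallel to its unique tangent at the origin, and $\ell$ is a straight line. Since $\zeta$ and $\theta$ have different weights, $\ell$ is an axis. Thus $\Sigma_1$ is $\Sigma_\zeta$ or $\Sigma_\theta$, and the claim is proved.

\subsection{The degenerate case}

Suppose that $\Sigma=\Pi$ for $p=4$. We show that $I$ contains a nonzero operator in $\partial_x$ alone. Then $\delta u,\dots,\delta u_{nx}$ are linearly dependent for some $n$, which is alternative (a) of Theorem~2.

There is a finite set $A_1,\dots,A_s\in I$ which is a Gr\"obner basis for every monomial order. Indeed, the monomial orders form a compact space, and a Gr\"obner basis for one order remains a Gr\"obner basis for all orders that select the same leading monomials in it (cf.\ \cite{B}). The symbols of the $A_i$ generate $J$ for every $p$. So $\Sigma$ fails to contain the $\xi$-axis exactly when the symbol of some $A_i$ includes a pure power of $\xi$. This is the case for $p=4$.

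Assume that every $A_i$ involves a derivative other than $\partial_x$. Then the values of $p$ for which $\Sigma$ does not contain the $\xi$-axis form an interval $[4,p^*]$ with $p^*$ finite and rational. For $p>4$, each $\Sigma_\kappa$ contains the $\xi$-axis. Hence $\Sigma=\Pi$ at $p=p^*$, by Section~\ref{lead} or, if $p^*=4$, by assumption. Consequently, some element of $I$ has a symbol equal to $\xi^n$ at $p=p^*$. It has the same symbol for slightly larger $p$, which contradicts the definition of $p^*$.

\subsection{The lower terms of the constraints}

From now on $p=4$, the weights are $1,5,4,7$, and $\Sigma_1=\Sigma_2=\Sigma_\kappa$ is a component of $\Sigma$. We shall derive alternative (b). Three preparations are needed.

\emph{The component $\Sigma_\kappa$ has multiplicity one.} For $\xi\ne0$, the hypersurface $P=0$ is smooth and $\kappa$ is one of its coordinates. So $J=(P,\kappa^n)$ at the generic point of $\Sigma_\kappa$, and $b\kappa^n\in J$ for some $b$ not vanishing on $\Sigma_\kappa$. Take an active component $W$ containing a long-wave branch with $b(k_1)\ne0$. Then $b_3q\not\equiv0$ on $W$. In the local ring of $\{P=0\}^2$ along $W$, relation \eqref{res} gives
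\begin{equation*}
(\kappa_1+\kappa_2)^n\in(\kappa_1^n,\kappa_2^n,P_3) .
\end{equation*}
This ring is regular of dimension three, and $P_3,\kappa_1,\kappa_2$ is a system of parameters, hence a regular sequence. For $n\ge2$ the term $n\kappa_1^{n-1}\kappa_2$ makes the inclusion impossible. So $n=1$, and symbols of elements of $M_1$ are rational functions on $\Sigma_\kappa$.

\emph{Additive functions are linear.} Let $h$ be a homogeneous rational function on $\Sigma_\kappa$, whose degree $m\ge-1$ is less than the weight of $\kappa$. Suppose that $h_3=h_1+h_2$ along the long-wave branches for generic $k_1$. We claim that $h$ is a linear form in $k$; in particular, $h=0$ unless $m=1,4,5$. Parametrize $\Gamma$ by $\xi$ and a variable $\Omega$ of weight $l$. The parametrizations and the zeros of $R_0$ are
\begin{equation*}
\begin{array}{llll}
\kappa=\eta: & Y=0,\ Z=\Omega, & l=3, & \Omega_2=\Omega_1\pm\sqrt7\,\xi_1^3; \\
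\kappa=\zeta: & Y=\Omega,\ Z=0, & l=4, & \Omega_2=-7\xi_1^4-2\Omega_1; \\
\kappa=\theta: & Y=-\xi^4-\Omega^2,\ Z=\xi\Omega, & l=2, & \Omega_2^2=5\xi_1^4-3\Omega_1^2 .
\end{array}
\end{equation*}
If $h\ne0$, then $h\sim c\,\xi^j\Omega^n$ as $\xi\to0$, with $j+ln=m$. Along a long-wave branch,
\begin{equation}
h_2=h_3-h_1=\xi_2\,\mathrm dh_{k_1}(V)+o(\xi_2) , \label{add}
\end{equation}
so $j\ge1$. Suppose that $j=1$. For $\kappa=\theta$, the values $\pm\Omega_2$ give the same $V$, so $n$ is even. The remaining possibilities are $m=1$, $m=4$ with $\kappa=\eta$, and $m=5$ with $\kappa=\theta$. Subtracting a multiple of $\xi$, $\zeta$ or $\eta$, respectively, we may assume that $h=0$ or $j>1$.

Now \eqref{add} gives $\mathrm dh(V)=0$. For $\kappa=\eta$ there are two independent vectors $V$, so $h$ is constant. For $\kappa=\zeta$ we get $\mathrm dh\wedge\mathrm d\theta=0$, and homogeneity gives $h^7=c\,\theta^m$. For $\kappa=\theta$ we get $h^4=c\,\zeta^m$ in the same way. In these two cases, $\theta=\xi^3(\xi^4+\Omega)$ and $\zeta=\xi^2\Omega$ have simple zeros. So $h$ is constant or a multiple of $\zeta$. A constant with $j>1$ is zero, and the claim follows.

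\emph{Two tests for an operator $G$.} Suppose that $Gv$ has order at most $m$ in $M_1$, and let $h$ be its symbol of degree $m$. There are $A,B\in\mathcal D$ such that $BG-A\in I$, the symbol $b$ of $B$ is nonzero on $\Sigma_\kappa$, and $\ord A\le\ord B+m$. Indeed, if an element of $M$ has higher order than its image in $M_1$, then its symbol is annihilated by a polynomial which is nonzero on $\Sigma_\kappa$. We apply an operator with this symbol and repeat finitely many times. The symbol of $A$ in degree $\ord B+m$ equals $bh$ on $\Sigma_\kappa$.

The commutator of $L$ with an operator of order $r$ and symbol $f$ has the symbol $P_\xi f_x$ in degree $r+7$, where $f_x$ means differentiation of the coefficients. Hence the identity $BLGv=[L,A]v-[L,B]Gv$ gives the first test:
\begin{equation}
[L,G]v \ \text{ has order at most } m+7 \text{ and symbol } P_\xi h_x . \label{t1}
\end{equation}
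Note that $P_\xi\not\equiv0$ on $\Sigma_\kappa$.

The second test starts from $LGw=GQ+[L,G]w$. Suppose that this identity can be written as
\begin{equation}
\tilde L\,Gw=Q(Gv,v)+Q(v,Gv)+cQ+(\text{order}\le m+6) , \label{t2}
\end{equation}
where $\tilde L$ has symbol $P$, and $c=0$ unless $m=0$. Then $Gw$ has order at most $m-1$ and symbol $(h_1+h_2+c)q/P_3$. Applying \eqref{key} to $BG-A$, we see that $b_3(h_1+h_2+c-h_3)q/P_3$ belongs to $\gr N$. It therefore has no pole on an active component, and $h+c$ is additive. Thus, for the degrees considered above, \emph{\eqref{t2} implies that $h+c$ is a linear form}.

We now build a first-order operator that annihilates $v$, lowering $m$ step by step.

\emph{Orders $m\ge1$.} Consider $X=\epsilon\partial_t+\alpha\partial_y+\beta\partial_z$ with $\alpha_x=\beta_x=0$. The derivative corresponding to $\kappa$ has coefficient $1$, and derivatives of higher weight are absent. We start with this derivative alone. By multiplicity one, the order $m$ of $Xv$ is less than the weight of $\kappa$. From \eqref{lin} and \eqref{Q},
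\begin{gather*}
[L,X]=2\alpha_z\partial_y\partial_z+(\text{order}\le8) , \\
XQ=Q(Xv,v)+Q(v,Xv)+(\text{order}\le7) .
\end{gather*}
For $m\ge2$, \eqref{t2} holds with $c=0$. So $h$ is a multiple of $\eta$ or $\zeta$, and \eqref{t1} gives $h_x=0$. We cancel $h$ by changing $\alpha$ or $\beta$, and continue until $m\le1$.

Then \eqref{t1} gives $\alpha_z=0$; this is automatic unless $\kappa=\theta$, in which case $\eta\zeta\not\equiv0$. Now \eqref{t2} holds for $m=1$ as well, so $h=-\gamma\xi$ with $\gamma\in K$. We add $\gamma\partial_x$ to $X$, after which $\ord Xv\le0$.

\emph{Order $m=0$.} Put $g=\gamma_x$. The symbol of $[L,X]$ in degree $8$ is
\begin{equation*}
8gP+(\alpha_y-5g)\xi^3\eta+2(\beta_z-4g)\zeta^2+7g\xi\theta ,
\end{equation*}
and by \eqref{t1} it vanishes on $\Sigma_\kappa$. There, one of $\xi^3\eta,\zeta^2,\xi\theta$ is zero and the other two are linearly independent. In all three cases we obtain
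\begin{equation}
\alpha_y=5g , \qquad \beta_z=4g , \qquad g=0 \ \text{ unless } \kappa=\theta . \label{d1}
\end{equation}
Consequently $g_x=g_z=0$, and
\begin{gather}
[L,X]=8gL+7g\partial_xX+\beta_y\partial_x^3\partial_z+(\text{order}\le6) , \label{c1} \\
XQ=Q(Xv,v)+Q(v,Xv)-7gQ+(\text{order}\le6) . \label{c2}
\end{gather}
These give \eqref{t2} with $\tilde L=L-7g\partial_x$ and $c=g$. Hence $h=-g$, and $G=X+g$ satisfies $\ord Gv\le-1$.

\emph{Order $m=-1$.} Since $[L,g]$ has order at most $3$, \eqref{t1} and \eqref{c1} give $\beta_y=0$; this is automatic for $\kappa=\zeta$. Hence $g_y=0$, and the remainder in \eqref{c2} has order at most $5$. Computing the commutator exactly, we find $[L,G]=8gL+7g\partial_xG+E$, where
\begin{gather}
E=-(\alpha_t+7g\alpha)\partial_x\partial_y+(2\gamma_z-\beta_t-7g\beta)\partial_x\partial_z+\gamma_y\partial_x^4 \notag \\
\qquad -(\gamma_t+7g\gamma)\partial_x^2+(\gamma_{zz}-2g_t-14g^2)\partial_x+[L',X]-8gL' \label{E}
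\end{gather}
has order at most $6$. Therefore
\begin{align*}
(L-7g\partial_x)Gw&=XQ+9gQ+Ew \\
&=Q(Gv,v)+Q(v,Gv)+(\text{order}\le5) .
\end{align*}
This is \eqref{t2} for $m=-1$, so $h=0$ and $\ord Gv\le-2$.

\emph{The constraint.} By \eqref{t1}, $Ev$ now has order at most $5$. Put $\chi=Gu$, so that $\chi_x=Xu_x+2gu_x$. The symbol of $E$ in degree $6$ is
\begin{equation*}
-(\alpha_t+7g\alpha)\xi\eta-\chi_x(28\xi^6+3\xi\eta) ,
\end{equation*}
and it must vanish on $\Sigma_\kappa$. For $\kappa=\zeta,\theta$, the monomials $\xi^6$ and $\xi\eta$ are independent. For $\kappa=\eta$, we have $\alpha=1$ and $g=0$. In all cases,
\begin{equation}
\chi_x=0 , \qquad \alpha_t+7g\alpha=0 . \label{d2}
\end{equation}

Thus $\alpha,\beta,g,\chi$ have zero $x$-derivatives, and $\gamma_x=g$. Since $\partial_x$ is invertible on $M_1$, the variations of all five functions vanish in $M_1$. Hence $Gv=\delta\chi=0$ and $Ev=0$ in $M_1$. Moreover, \eqref{d2} gives $Xu_{jx}=-(j+1)gu_{jx}$ for $j\ge1$, while $Xu_y=\chi_y-6gu_y-\gamma_yu_x$. It follows that
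\begin{equation*}
[L',X]-8gL'=3\partial_x\circ(2\gamma_yu_x-\chi_y)\partial_x .
\end{equation*}
For $\kappa=\eta,\theta$, the terms of orders $5$ and $4$ in $Ev=0$ give
\begin{equation}
2\gamma_z=\beta_t+7g\beta , \qquad \gamma_y=0 . \label{d3}
\end{equation}
For $\kappa=\zeta$, we substitute $\partial_zv=-\gamma\partial_xv$ in $Ev=0$. The elements $\partial_x^jv$ are independent in $M_1$, and the coefficients of $\partial_x^4v$ and $\partial_xv$ give $\gamma_y=\gamma_{zz}=0$.

On a generic solution of $\mathcal R$, all these coefficients become analytic functions of $x,y,z,t$, and $u_{3x}\ne0$ because $\partial_x^3v\ne0$. We choose a nonzero factor $f(t)$ as follows.

For $\kappa=\theta$, take $f'=7gf$. Equations \eqref{d1} and \eqref{d2} give $g'+7g^2=0$, so $fg=c_0$ is constant. Together with \eqref{d3}, this yields
\begin{gather*}
f=7c_0t+c_1 , \qquad f\alpha=5c_0y+c_2 , \qquad f\beta=4c_0z+f_1(t) , \\
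f\gamma=c_0x+\tfrac12zf_1'(t)+f_2(t) .
\end{gather*}
For $\kappa=\eta$, take $f=1$. Then \eqref{d3} gives $\beta=f_1(t)$ and $\gamma=\frac12zf_1'+f_2$. For $\kappa=\zeta$, the function $\gamma_z$ depends only on $t$, and we take $f=f_1$ with $f_1'=2\gamma_zf_1$.

In each case, $f\chi$ differs by a function independent of $x$ from a characteristic $\Psi$ of the form \eqref{sym}, with $(c_0,c_1,c_2,f_1)\ne0$. So $\Psi_x=0$ on our solution, and $L\Psi=0$ becomes $3u_{xx}\Psi_y+\Psi_{zz}=0$. Since $u_{3x}\ne0$, we get $\Psi_y=\Psi_{zz}=0$. A change of $f_3$ and $f_4$ makes $\Psi=0$. This completes the proof of Theorem~2.

\subsection{The solitons} \label{sol}

Alternative (a) cannot be omitted. Substitution shows that $u=2\tanh(x+\varphi)+\omega$ solves \eqref{kw} whenever $\varphi(y,z,t)$ and $\omega(y,z,t)$ satisfy
\begin{equation*}
\varphi_{zz}=\omega_{zz}=0 , \qquad 3\omega_y=\varphi_t-4\varphi_y-\varphi_z^2-64 .
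\end{equation*}
Here $\varphi$ contains two arbitrary functions of $y,t$. For a generic choice of them, $u$ is not invariant under any nonzero symmetry \eqref{sym}.

Neither alternative, however, leaves room for arbitrarily many solitons. By an $r$-soliton family we mean solutions with
\begin{equation*}
\tau=1+\sum_{j=1}^r a_j e^{\xi_jx+\eta_jy+\zeta_jz+\theta_jt}+\dotsb ,
\end{equation*}
where the $a_j$ are free and the dots denote a polynomial of higher degree in the displayed terms. We require that the $\xi_j$ be distinct and nonzero, and that the wave vectors span $\mathbb C^4$.

The vertex operators of \cite{KW} give such families for all large $r$. Their wave vectors have the form $(b_1\lambda,b_5\lambda^5,b_4\lambda^4,b_7\lambda^7)$ with $\lambda$ free, where the $b_i$ are proportional to the components of a root of ${\mathfrak e}_6$ along eigenvectors of a Coxeter element. Here $b_1\ne0$ for every root, and each other $b_i$ is nonzero for some root.

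\begin{theorem}
Suppose that, for arbitrarily large $r$, a proper reduction contains an $r$-soliton family, at least for an open set of values of the $a_j$. Then $d\le1$.
\end{theorem}

By Theorem~1, we need only exclude $d=2$. In the degenerate case, the matrix $\partial(u,u_x,\dots,u_{nx})/\partial(a_1,\dots,a_r)$ has rank at most $n$, with $n$ independent of $r$. By analyticity this persists at $a_1=\dots=a_r=0$. There it is a Vandermonde matrix with rescaled columns, which has rank $n+1$ when $r>n$.

In the other case, put $U=u_x$. By \eqref{d2}, the five functions
\begin{equation*}
U_t,\quad U_y,\quad U_z,\quad U_x,\quad xU_x+2U
\end{equation*}
satisfy a nontrivial linear relation with coefficients independent of $x$. Their Wronskian in $x$ therefore vanishes on all of $\mathcal R$, and hence for all values of the $a_j$. Its lowest-degree part in the $a_j$ is the same Wronskian for $U=2\sum a_j\xi_j^2e^{\xi_jx+\eta_jy+\zeta_jz+\theta_jt}$. For this $U$ the five functions are independent: only the last contains terms $xe^{\xi_jx}$, and the wave vectors span $\mathbb C^4$. This contradiction proves Theorem~3.

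\section{Conclusion}

The Kac--Wakimoto equation has no proper four-dimensional reduction. In particular, the seven arbitrary functions of three variables found in \cite{S} cannot parametrize the general solution of a system of differential constraints. In dimension three, a reduction either imposes an ordinary differential equation in $x$ or consists, generically, of solutions invariant under point symmetries. The symmetries in Theorem~2(b) have one invariant linear in $x$ and two invariants independent of $x$. The equations obtained from them thus keep the dominant terms of \eqref{kw}, and with them the irrational resonances $\frac12(25\pm\sqrt{65})$ and $\frac12(23\pm\sqrt{193})$ of \cite{S}.

Any proper subsystem that accounts for the multi-soliton solutions has arbitrary functions of at most one variable. This agrees with the known relation between the Kac--Wakimoto hierarchies and the two-dimensional Drinfeld--Sokolov systems \cite{HM}. We have not listed all the reductions of type (a), and the classification of the two-dimensional reductions remains open.

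\end{document}
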